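# The sharp D-RIP threshold for the analysis Dantzig selector at every redundancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Li proved that the analysis Dantzig selector stably recovers signals that are nearly $s$-sparse in a tight frame when the $D$-RIP constant satisfies $\delta_{3s}<1/2$. Later work reached the Cai–Zhang threshold, which is sharp for orthonormal bases. We show that this threshold is not sharp for redundant equal-norm frames, and we determine the asymptotically sharp threshold at every redundancy. For an equal-norm frame of $d$ vectors in $\mathbb R^n$, a $D$-RIP of order $O(1+sn/d)$ suffices. The results also cover analysis basis pursuit and the analysis LASSO, and a weighted version applies to every tight frame.

## 1. Setting and previous results

Let $D\in\mathbb R^{n\times d}$ be a tight frame with columns $D_j$, normalized so that $DD^*=I$. Then $\|D_j\|_2\le1$, and for an equal-norm frame $\|D_j\|_2^2=n/d$. We observe $y=Af+z$ with $A\in\mathbb R^{m\times n}$. The $D$-RIP constant $\delta_k$ of [2] is the least $\delta$ such that
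$$(1-\delta)\|Dv\|_2^2\le\|ADv\|_2^2\le(1+\delta)\|Dv\|_2^2\qquad\text{for all $k$-sparse }v.$$
Write $e_r(f)=\min_{|S|\le r}\|(D^*f)_{S^c}\|_1$. We consider three programs:

- **ADS:** minimize $\|D^*g\|_1$ subject to $\|D^*A^*(Ag-y)\|_\infty\le\lambda$.
- **ABP:** minimize $\|D^*g\|_1$ subject to $\|Ag-y\|_2\le\varepsilon$.
- **ALASSO:** minimize $\frac12\|Ag-y\|_2^2+\lambda\|D^*g\|_1$.

The main theorem of Lin and Li [8] says that if $\delta_{3s}<1/2$ and $\|D^*A^*z\|_\infty\le\lambda$, then the ADS solution obeys
$$\|\hat f-f\|_2\le\min_{1\le r\le s}\Big[C_0\lambda\sqrt r+C_1\frac{e_r(f)}{\sqrt r}\Big].$$

To my knowledge, the best condition proved since then is $\delta_k<\delta_{\rm CZ}(k/s)$ for some $k\ge2$, where
$$\delta_{\rm CZ}(t)=\begin{cases}t/(4-t),&0<t\le4/3,\\ \sqrt{(t-1)/t},&t\ge4/3.\end{cases}$$

- For $D=I$, it is due to Cai and Zhang [1] for $t\ge4/3$ and to Zhang and Li [12] for $t<4/3$. Matching counterexamples, with $D=I$, are in [1].
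- For arbitrary tight frames and the constrained programs, it is due to Zhang and Li [11] for $t=1,2$, to Chen and Li [3] and Gao [4] for $t\ge4/3$, and to Huang, Wang, Zhang and Wang [7] for $t<4/3$.
- R. Y. Zhang [13] recently proved that it is also the sharp threshold for the LASSO with $D=I$.

These conditions do not depend on the frame. For Gaussian and sub-Gaussian matrices and a fixed signal, Genzel, Kutyniok and März [5] gave frame-dependent sampling bounds. They also observed that $s$ can greatly overstate the number of measurements needed when $D$ is redundant. Our results are deterministic and hold for all signals simultaneously.

## 2. New results

For $0<\delta<1$ and $0<\theta\le1$, put
$$\kappa=\frac{1+\delta}{1-\delta},\qquad \mu=\theta(\kappa-1),\qquad M=1+\mu,\qquad \beta=\frac{\sqrt\kappa}{\sqrt\kappa+\sqrt M}\in[\tfrac12,1),$$
and define
$$K=K(\kappa,\theta)=\begin{cases}4\beta\mu/M,&\beta\mu\le1,\\ 1+\beta^2\mu\,(1-1/\kappa),&\beta\mu>1.\end{cases}\tag{1}$$

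**Theorem 1 (recovery).** Let $D$ be a tight frame with $\|D_j\|_2^2\le\theta$ for all $j$. Let $k,s$ be positive integers. Suppose that $\delta_k\le\delta$ and
$$k-1>K(\kappa,\theta)\,s.\tag{2}$$
Set
$$\gamma=\frac{k-1-Ks}{\mu s},\qquad C=11+\frac{80}\gamma,\qquad B=\Big(\frac{\kappa+1/\gamma}{1-\delta}\Big)^{1/2}.$$
Then the following hold for every $f\in\mathbb R^n$ and every $1\le r\le s$.

(a) If $\|D^*A^*z\|_\infty\le\lambda$, every ADS solution satisfies
$$\|\hat f-f\|_2\le2C\Big[\frac{\lambda\sqrt r}{1-\delta}+\frac{e_r(f)}{\sqrt r}\Big].$$

(b) If $\|z\|_2\le\varepsilon$, every ABP solution satisfies
$$\|\hat f-f\|_2\le2C\Big[B\varepsilon+\frac{e_r(f)}{\sqrt r}\Big].$$

(c) If $\lambda>0$ and $\lambda\ge2C\|D^*A^*z\|_\infty$, every ALASSO solution satisfies
$$\|\hat f-f\|_2\le C(C+1)^2B^2\lambda\sqrt r+4C\frac{e_r(f)}{\sqrt r}.$$

**Theorem 2 (sharpness).** Fix $\delta\in(0,1)$, a rational $\theta\in(0,1)$, and $0<t<K(\kappa,\theta)$. For every sufficiently large $s$ there are an equal-norm tight frame $D$ with $n/d=\theta$, a matrix $A$ with $\delta_{\lfloor ts\rfloor}\le\delta$, and signals $f,g$ such that
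$$\|D^*f\|_0=s,\qquad Ag=Af,\qquad\|D^*g\|_1<\|D^*f\|_1 .$$
In particular, ADS and ABP fail to recover $f$ when $z=0$ and $\lambda=\varepsilon=0$.

### Comparison with the previous threshold

Let $\delta^*(t,\theta)$ be the value of $\delta$ for which $K=t$. It is well defined by Lemma 4 below. Theorem 1 then applies whenever
$$\delta_k<\delta^*\Big(\frac{k-1}s,\theta\Big).$$
Lemma 4 also gives, for every $t>0$,
$$\delta^*(t,1)=\delta_{\rm CZ}(t),\qquad \delta^*(t,\theta)>\delta_{\rm CZ}(t)\ \text{ if }\theta<1,\qquad\lim_{\theta\to0}\delta^*(t,\theta)=1.$$
For $t\ge2$, the condition $\delta<\delta^*(t,\theta)$ is simply
$$\sqrt{\frac{1+\delta}{1-\delta}}<\sqrt t+\sqrt{\frac{t-1}\theta}.$$

The table lists $\delta^*(t,n/d)$.

| | previous bound, any $d/n$ | $d/n=2$ | $d/n=4$ | $d/n=16$ |
|---|---|---|---|---|
| $t=1/4$ | 0.067 | 0.122 | 0.208 | 0.476 |
| $t=1$ | 0.333 | 0.457 | 0.588 | 0.812 |
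| $t=2$ | 0.707 | 0.778 | 0.842 | 0.934 |
| $t=3$ | 0.816 | 0.866 | 0.908 | 0.964 |

Condition (2) has $k-1$ in place of $k$. So the earlier conditions remain slightly better when $\theta=1$, and can be better for small $s$. For each fixed $\theta<1$ and fixed $k/s$, condition (2) is strictly weaker once $s$ is large. For example, with $k=3s$ and $\theta\le1/2$ it is weaker for every $s\ge2$. The hypothesis $\delta_{3s}<1/2$ of [8] implies (2) for all frames and all $s$. The constants in the error bounds are not optimized.

For fixed $\delta$, the required order falls in proportion to $\theta$, because $K\le4\theta(\kappa-\sqrt\kappa)$. In particular, Theorem 1 holds with absolute constants whenever
$$\delta_{\lceil6\theta s\rceil+1}\le\tfrac12 .$$
Sub-Gaussian matrices have $\delta_k\le1/2$ with high probability once $m\gtrsim k\log(ed/k)$ [2]. For equal-norm frames, the resulting measurement bound therefore has $\lceil sn/d\rceil$ in place of $s$.

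### Frames with unequal norms

For positive weights $w_j$ define
$$\|x\|_{1,w}=\sum_jw_j|x_j|,\qquad\|x\|_{\infty,w}=\max_j\frac{|x_j|}{w_j},\qquad e_{r,w}(f)=\min_{S:\ \sum_{j\in S}w_j^2\le r}\|(D^*f)_{S^c}\|_{1,w}.$$
Measuring a support by $\sum_{j\in S} w_j^2$ follows Rauhut and Ward [10].

**Theorem 3 (weighted recovery).** Let $D$ be any tight frame without zero columns, and take $w_j=\|D_j\|_2$. Let $s>0$ be real. Suppose that $\delta_k\le\delta$ and
$$k-1>4(\kappa-\sqrt\kappa)\,s.$$
Replace $\|\cdot\|_1$, $\|\cdot\|_\infty$ and $e_r$ by their weighted versions in the three programs and in (a)–(c). Then (a)–(c) hold for all $0<r\le s$, where $\gamma,C,B$ are computed with $K=4(\kappa-\sqrt\kappa)$ and $\mu=\kappa-1$. The factor $4(\kappa-\sqrt\kappa)$ cannot be decreased.

**Example.** Let $n=2^L$. The translation-invariant Haar frame consists of the unit constant vector and, for $1\le\ell\le L$, all $n$ cyclic shifts of a Haar wavelet with $2^\ell$ nonzero entries and squared norm $2^{-\ell}$.

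A piecewise constant signal with $J$ jumps on the cycle has at most $J2^\ell$ nonzero coefficients at level $\ell$. Theorem 3 therefore recovers it exactly from noiseless data under a $D$-RIP of order $O(J\log n)$. Its ordinary sparsity $\|D^*f\|_0$ can be at least $n-2$ even when $J=2$, as the indicator of half the cycle shows.

## 3. The function $K$

**Lemma 4.**

1. $K$ is continuous and strictly increasing in each of $\kappa$ and $\theta$. For fixed $\theta$, it maps $(1,\infty)$ onto $(0,\infty)$.
2. $K(\kappa,1)$ equals $4\delta/(1+\delta)$ for $\delta\le1/2$, and $1/(1-\delta^2)$ for $\delta\ge1/2$.
3. $K\le4\theta(\kappa-\sqrt\kappa)$, and $K/\theta\to4(\kappa-\sqrt\kappa)$ as $\theta\to0$.
4. If $K=t\ge2$, then $\sqrt\kappa=\sqrt t+\sqrt{(t-1)/\theta}$.

*Proof.* When $\beta\mu=1$ we have $M=(1+\beta)/\beta$ and $1/\kappa=(1-\beta)^2/(\beta^2M)$. Both formulas in (1) then equal $4\beta/(1+\beta)$, so $K$ is continuous.

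Put $u=\sqrt\kappa$ and $v=\sqrt M$, so that $1<v\le u$. The two branches are
$$\frac{4u(v^2-1)}{v^2(u+v)}\qquad\text{and}\qquad1+\frac{(u^2-1)(v^2-1)}{(u+v)^2}=\Big(\frac{uv+1}{u+v}\Big)^2 .$$
The second is strictly increasing in $u$ and in $v$. The first is increasing in $u$. Where it applies, $v^2-1\le(u+v)/u$, so its logarithmic derivative in $v$ is
$$\frac2{v(v^2-1)}-\frac1{u+v}\ge\frac{2u/v-1}{u+v}>0.$$
Together with the limits as $\kappa\to1$ and $\kappa\to\infty$, this proves part 1. Part 2 follows by substituting $\beta=1/2$ and $M=\kappa$.

On both branches $K\le4\beta\mu$, and $\beta\mu\le\theta(\kappa-\sqrt\kappa)$. As $\theta\to0$, the first branch applies and $M\to1$. This proves part 3.

On the first branch $K\le4\beta/(1+\beta)<2$. Hence $K=t\ge2$ gives $\sqrt t=(uv+1)/(u+v)$ and $\sqrt{(t-1)/\theta}=(u^2-1)/(u+v)$. These add up to $u$, which proves part 4. ∎

## 4. A transfer lemma

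The next lemma refines Oliveira's transfer principle [9, Lemma 5.1], which is based on Maurey's empirical method. Here each coordinate has its own sampling rate $p_j$, and a coordinate with $p_j=1$ contributes no error.

**Lemma 5.** Let $P$ be a symmetric $d\times d$ matrix with $v^*Pv\ge0$ for all $k$-sparse $v$. If $p\in(0,1]^d$ and $\sum_jp_j\le k-1$, then for every $u\in\mathbb R^d$,
$$u^*Pu+\sum_jP_{jj}u_j^2\Big(\frac1{p_j}-1\Big)\ge0.\tag{3}$$

*Proof.* Put $R_{ij}=P_{ij}u_iu_j/(p_ip_j)$ and
$$F(q)=\sum_{i\ne j}R_{ij}q_iq_j+\sum_jR_{jj}q_j .$$
The left side of (3) is $F(p)$. By hypothesis, $F\ge0$ at every $0$–$1$ vector with at most $k$ ones.

Among the minimizers of $F$ on $\{q\in[0,1]^d:\sum q_j\le k-1\}$, choose $q$ so that $T=\{j:0<q_j<1\}$ is as small as possible. It suffices to show $F(q)\ge0$. This is clear if $T$ is empty, so assume it is not.

We must have $\sum q_j=k-1$. Otherwise, for $i\in T$, the function $F$ would be affine in $q_i$ with an interior minimum. It would then be constant in $q_i$, and setting $q_i=0$ would shrink $T$. Thus $\ell=\sum_{i\in T}q_i$ is a positive integer, and $|T|\ge\ell+1$.

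Freeze the coordinates outside $T$, exactly $k-1-\ell$ of which equal one. From now on, vectors are indexed by $T$. Small moves from $q$ in the subspace $V=\{v\in\mathbb R^T:\sum v_i=0\}$ are feasible. The first- and second-order conditions therefore give
$$F(\xi)=F(q)+c\Big(\sum_i\xi_i-\ell\Big)+(\xi-q)^*Q(\xi-q)\qquad(\xi\in\mathbb R^T),$$
where $c\in\mathbb R$, and $Q$ is symmetric, has zero diagonal, and is positive semidefinite on $V$.

For the rest of this proof, equip $V$ with the semi-inner product $\langle v,v'\rangle=v^*Qv'$. Put $a_i=\mathbf 1_{\{i\}}-q/\ell\in V$, so that $\sum_iq_ia_i=0$. For $J\subseteq T$ with $|J|=\ell+1$, expanding and using $Q_{ii}=0$ gives
$$\Phi(J):=\sum_{i,j\in J,\ i\ne j}\langle a_i,a_j\rangle=(\mathbf 1_J-q)^*Q(\mathbf 1_J-q)+\frac{q^*Qq}\ell .$$
Together with the frozen coordinates, $\mathbf 1_J$ and $0$ each have at most $k$ ones. Hence
$$0\le F(\mathbf 1_J)+\frac{F(0)}\ell=\Big(1+\frac1\ell\Big)F(q)+\Phi(J).$$
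It remains to find such a $J$ with $\Phi(J)\le0$.

Choose $J$ minimizing $\Phi$. Put $\sigma=\sum_{i\in J}a_i$ and $\tau=\sum_{j\in T\setminus J}q_j$, so that $\sum_{i\in J}(1-q_i)=1+\tau$. Define the averages
$$\bar a=\frac1{1+\tau}\sum_{i\in J}(1-q_i)a_i,\qquad\rho=\frac1{1+\tau}\sum_{i\in J}(1-q_i)\|a_i\|^2 .$$
We claim that $\|\sigma\|^2\le(1+\tau)\rho$. If $\tau=0$, then $\sigma=\bar a$ and the claim follows from convexity.

If $\tau>0$, put $\bar b=\tau^{-1}\sum_{j\in T\setminus J}q_ja_j$. The relation $\sum q_ia_i=0$ gives $\sigma=\bar a+\tau(\bar a-\bar b)$. Exchanging $i\in J$ with $j\in T\setminus J$ cannot decrease $\Phi$, so
$$\langle\sigma-a_i,\ a_i-a_j\rangle\le0 .$$
Averaging with weights $(1-q_i)q_j/((1+\tau)\tau)$ gives
$$\rho\ge\langle\sigma,\bar a-\bar b\rangle+\langle\bar a,\bar b\rangle=\|\bar a\|^2+\tau\|\bar a-\bar b\|^2\ge\frac{\|\sigma\|^2}{1+\tau},$$
where the last step is Cauchy–Schwarz. This proves the claim.

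Finally, $(1+\tau)\rho\le\sum_{i\in J}\|a_i\|^2$, so $\Phi(J)=\|\sigma\|^2-\sum_{i\in J}\|a_i\|^2\le0$. ∎

## 5. Proofs of the recovery bounds

We treat Theorems 1 and 3 together, in two settings.

- **(U)** $w_j=1$, and $\mu,M,\beta,K$ are as in (1).
- **(W)** $w_j=\|D_j\|_2$, $\mu=\kappa-1$, $M=1$, $\beta=\sqrt\kappa/(\sqrt\kappa+1)$, and $K=4\beta\mu=4(\kappa-\sqrt\kappa)$.

In both settings $\beta=\sqrt\kappa/(\sqrt\kappa+\sqrt M)$, and $\mu_j:=\mu w_j^2$ satisfies
$$(\kappa-1)\|D_j\|_2^2\le\mu_j\le\kappa-1.\tag{4}$$

Put $H=D^*D$ and $G=D^*A^*AD/(1-\delta)$. Then $H$ is an orthogonal projection. The $D$-RIP says that the quadratic forms $G-H$ and $\kappa H-G$ are nonnegative on $k$-sparse vectors. Define
$$\|v\|_{(s)}=\max\big\{\|v\|_2,\ \|v\|_{1,w}/\sqrt s\big\}.$$

**Proposition 6.** Assume $\delta_k\le\delta$ and $k-1>Ks$. Let $x=D^*h$ with $h\in\mathbb R^n$, and let $\sum_{j\in S}w_j^2\le s$. Put
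$$X=\|x\|_{(s)},\qquad\Delta=\frac{\|x_{S^c}\|_{1,w}-\|x_S\|_{1,w}}{\sqrt s},\qquad N=\sup_{\|v\|_{(s)}\le1}\langle Gx,v\rangle .$$
Then, with $\Delta_+=\max(\Delta,0)$,
$$X\le C(\Delta_++N)\qquad\text{and}\qquad N\le B\|Ah\|_2 .$$

*Proof.* Changing the signs of columns of $D$, we may assume $x\ge0$.

**Step 1: splitting $x$.** Following an idea of Cai and Zhang [1], we split $x$ into two parts, and use the lower isometry bound on one and the upper bound on the other.

Write $x=u+v$ with $u_j\ge x_j/2$, so that $|v_j|\le u_j$. Let $p\in(0,1]^d$ satisfy $\sum p_j\le k-1$. Apply Lemma 5 to $(G-H,u)$ and to $(\kappa H-G,v)$, and add the results. By (4),
$$(G-H)_{jj}u_j^2+(\kappa H-G)_{jj}v_j^2\le(\kappa-1)H_{jj}u_j^2\le\mu_ju_j^2 .$$
Hence
$$u^*Gu-v^*Gv\ge u^*Hu-\kappa\,v^*Hv-\sum_j\mu_ju_j^2(1/p_j-1).$$
The left side equals $\langle Gx,2u-x\rangle$. Since $Hx=x$, we have $u^*Hu-v^*Hv=\|u\|_2^2-\|v\|_2^2$. Also $v^*Hv\le\|v\|_2^2$. Therefore
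$$\Psi(u,p):=\sum_j\Big[u_j^2-\kappa(x_j-u_j)^2-\mu_ju_j^2\Big(\frac1{p_j}-1\Big)\Big]-\langle Gx,2u-x\rangle\le0 .$$

**Step 2: a Lagrange multiplier.** The function $\Psi$ is jointly concave on the convex set $\Omega=\{(u,p):u\ge x/2,\ p\in(0,1]^d\}$. Indeed, $1+\mu_j\le\kappa$ and $u_j^2/p_j$ is jointly convex. Since $k\ge2$, the constraint $\sum p_j\le k-1$ is strictly feasible.

By Lagrange duality there is a nonnegative multiplier, which we write as $a^2/\mu$ with $a\ge0$, such that
$$\Psi(u,p)+\frac{a^2}\mu\Big(k-1-\sum_jp_j\Big)\le0\qquad\text{on all of }\Omega .$$
Put $a_j=aw_j$ and take the supremum over $p$. For every $u\ge x/2$ we obtain
$$\sum_j\varphi_j(u_j)+\frac{(k-1)a^2}\mu\le\langle Gx,2u-x\rangle,\tag{5}$$
where $\varphi_j(u)=u^2-\kappa(x_j-u)^2-\pi_j(u)$ and
$$\pi_j(u)=\inf_{0<p\le1}\Big\{\mu_ju^2\Big(\frac1p-1\Big)+\frac{a_j^2\,p}{\mu_j}\Big\}=\begin{cases}2a_ju-\mu_ju^2,&0\le u\le a_j/\mu_j,\\ a_j^2/\mu_j,&u\ge a_j/\mu_j.\end{cases}$$
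In particular, $\pi_j(u)\le\min\{2a_ju,\ a_j^2/\mu_j\}$.

**Step 3: a scalar estimate.** We claim that $u$ can be chosen so that
$$\begin{aligned}&x_j/2\le u_j\le x_j,&&\varphi_j(u_j)\ge-2\beta a_jx_j&&(j\notin S),\\&x_j/2\le u_j\le x_j+a_j,&&\varphi_j(u_j)\ge2\beta a_jx_j-Ka_j^2/\mu&&(j\in S).\end{aligned}\tag{6}$$
If $a=0$, take $u=x$. Otherwise fix $j$, normalize $a_j=1$ by homogeneity, and drop the index $j$.

Let $\chi(x,u)=Mu^2-\kappa(x-u)^2-2u$. Since $M\beta^2=\kappa(1-\beta)^2$ and $M\beta+\kappa(1-\beta)=\sqrt{\kappa M}$,
$$\chi(x,\beta x+c)=2\big(c\sqrt{\kappa M}-\beta\big)x-(\kappa-M)c^2-2c .$$
Take $c=0$ if $j\notin S$, and $c=2\beta/\sqrt{\kappa M}$ if $j\in S$. Then $0\le c\le1/M$, and
$$\chi(x,\beta x+c)=\begin{cases}-2\beta x,&j\notin S,\\ 2\beta x-4\beta/M,&j\in S.\end{cases}\tag{7}$$
There are three cases.

*Setting (W).* Here $\varphi(u)\ge\chi(x,u)$ and $K/\mu=4\beta/M$. So $u=\beta x+c$ satisfies (6).

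*Setting (U), with $j\notin S$ or $\beta\mu\le1$.* The bound required in (6) is the right side of (7). For $u\le1/\mu$ we have $\varphi(u)=\chi(x,u)$. So $u=\beta x+c$ works whenever $x\le x_0:=(1/\mu-c)/\beta$. Note that $x_0>0$.

For $x>x_0$, take $u=1/\mu+(x-x_0)$, which lies in $[\beta x+c,\ x+c]$. Both $x-u$ and $\pi(u)$ keep the values they had at $x_0$. Thus
$$\varphi(u)=\chi(x_0,1/\mu)+u^2-\mu^{-2}\ge\chi(x_0,1/\mu)+\frac2\mu(x-x_0).$$
The slope $2/\mu$ exceeds $-2\beta$, and it is at least $2\beta$ when $\beta\mu\le1$. So (6) holds for $x>x_0$ as well.

*Setting (U), with $j\in S$ and $\beta\mu>1$.* Take $u=x+\beta/\kappa$. Using $\pi(u)\le1/\mu$ and $u^2\ge2\beta u-\beta^2$, we get
$$\varphi(u)\ge2\beta x-\beta^2(1-1/\kappa)-1/\mu=2\beta x-K/\mu .$$
This proves (6).

**Step 4: the bound on $X$.** Put $b=a\sqrt s$ and $E=\Delta_++N$. The vector $u$ in (6) satisfies $0\le2u-x\le x+2a\,w_S$, so $\|2u-x\|_{(s)}\le X+2b$. Inserting it in (5) gives $\gamma b^2-2\beta b\Delta\le N(X+2b)$. Hence
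$$\gamma b^2\le E(X+2b).\tag{8}$$

Inserting $u=x$ in (5) gives $\|x\|_2^2\le(2b+E)X$. Since $\|x_S\|_{1,w}\le\sqrt s\,\|x\|_2$, we also have $X\le2\|x\|_2+E$. Therefore
$$X^2-2EX\le(X-E)_+^2\le4(2b+E)X,$$
and so $X\le8b+6E$.

Now (8) yields $\gamma b^2\le10bE+6E^2$, which implies $b\le(10/\gamma+3/5)E$. Thus $X\le(11+80/\gamma)E=CE$.

**Step 5: the bound on $N$.** Let $0<\|v\|_{(s)}\le1$. Apply Lemma 5 to $\kappa H-G$, restricted to the support of $v$, with
$$p_j=\min\{1,\ (k-1)w_j|v_j|/\|v\|_{1,w}\}.$$
Since $(\kappa H-G)_{jj}\le\mu w_j^2$, this gives
$$v^*Gv\le\kappa\|v\|_2^2+\frac{\mu\|v\|_{1,w}^2}{k-1}\le\kappa+\frac1\gamma .$$
Since $x^*Gx=\|Ah\|_2^2/(1-\delta)$, Cauchy–Schwarz gives $N\le B\|Ah\|_2$. ∎

### Proof of (a)–(c) in Theorems 1 and 3

Decreasing $s$ preserves the hypothesis and increases $\gamma$, so it suffices to treat $r=s$. Let $S$ attain $e:=e_{s,w}(f)$, and apply Proposition 6 to $h=\hat f-f$. We have $\|h\|_2=\|x\|_2\le X$. The triangle inequality gives
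$$\|D^*\hat f\|_{1,w}-\|D^*f\|_{1,w}\ge\sqrt s\,\Delta-2e.\tag{9}$$

In (a) and (b), $f$ is feasible, so $\Delta_+\le2e/\sqrt s$. In (a), $\|D^*A^*Ah\|_{\infty,w}\le2\lambda$, so $N\le2\lambda\sqrt s/(1-\delta)$. In (b), $\|Ah\|_2\le2\varepsilon$, so $N\le2B\varepsilon$. Both bounds now follow from $X\le C(\Delta_++N)$.

For (c), the choice of $\lambda$ as a large multiple of the noise level follows [13]. If $\Delta<0$, then $-\Delta\le X\le CN$. So in all cases $\Delta_+\le\Delta+CN$, and Proposition 6 gives
$$\Delta\ge X/C-(C+1)B\|Ah\|_2 .$$
Comparing the ALASSO objective at $\hat f$ and at $f$, and using (9), gives
$$\tfrac12\|Ah\|_2^2\le\langle D^*A^*z,x\rangle+\lambda(2e-\sqrt s\,\Delta)\le\frac{\lambda\sqrt s\,X}{2C}+\lambda(2e-\sqrt s\,\Delta).$$
Combining the last two displays,
$$\frac{\lambda\sqrt s\,X}{2C}\le2\lambda e+(C+1)B\lambda\sqrt s\,\|Ah\|_2-\tfrac12\|Ah\|_2^2\le2\lambda e+\tfrac12(C+1)^2B^2\lambda^2s .$$
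This is (c). ∎

## 6. Proof of sharpness

We use the notation of (1), with $\theta<1$ rational. As in the counterexamples of [1], $A$ will annihilate one vector whose coefficients take two nonzero values. The additional task is to build an equal-norm frame in which that vector is far from every sparse combination of frame vectors.

**Step 1: the two values.** For $0\le p\le1$ and $\xi>0$, define
$$\psi_\theta(p)=\frac{\theta(1-p)}{\theta+(1-\theta)p},\qquad\Gamma(\xi)=\min_{0\le p\le1}\big\{\xi^2(\kappa\psi_\theta(p)-1)+\kappa\theta p\big\}.$$
With $q=\theta+(1-\theta)p\in[\theta,1]$, the expression in braces equals
$$\frac{\kappa\theta(\xi^2/q+q)-\kappa\theta^2-M\xi^2}{1-\theta}.$$
Put $b=\theta\sqrt{\kappa/M}$, and note that $(1-\theta)\beta\mu=\kappa\theta-Mb$. The inequality $\xi^2/q+q\ge2\xi$ gives
$$\Gamma(\xi)\ge2\beta\mu\,\xi-\frac{M(\xi-b)^2}{1-\theta}.\tag{10}$$
For $\xi\ge1$ the minimum is attained at $q=1$, so $\Gamma(\xi)=\kappa\theta-\xi^2$.

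We claim that for some $\alpha>0$,
$$\Gamma(b)\ge2\beta\mu b,\qquad\Gamma(\alpha)+2\beta\mu\alpha\ge\kappa\theta K.\tag{11}$$
The first inequality follows from (10). If $\beta\mu\le1$, take $\alpha=b+2(1-\theta)\beta\mu/M$. Then (10) gives
$$\Gamma(\alpha)+2\beta\mu\alpha\ge\frac{4\beta\mu}M\big(Mb+(1-\theta)\beta\mu\big)=\kappa\theta K.$$
If $\beta\mu>1$, take $\alpha=\beta\mu$. Then $\Gamma(\alpha)+2\beta\mu\alpha=\kappa\theta+\beta^2\mu^2=\kappa\theta K$.

**Step 2: a Gram matrix.** For integers $\ell>1/\theta$, put
$$\theta_\ell=\frac{\theta\ell-1}{\ell-1},\qquad H_\ell=\theta_\ell I_\ell+(1-\theta_\ell)\frac{\mathbf 1\mathbf 1^*}\ell .$$
Then $H_\ell$ has diagonal entries $\theta$, satisfies $0\prec H_\ell\preceq I$, and fixes $\mathbf 1$.

Suppose $v\in\mathbb R^\ell$ has $p\ell>0$ nonzero entries and mean $\bar v$. Then $\|v\|_2^2\ge\ell\bar v^2/p$, and so
$$(\xi\mathbf 1-v)^*H_\ell(\xi\mathbf 1-v)\ge\ell\Big[(\xi-\bar v)^2+\theta_\ell\Big(\frac1p-1\Big)\bar v^2\Big]\ge\ell\,\xi^2\psi_{\theta_\ell}(p).\tag{12}$$
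The last step minimizes over $\bar v$. The final bound also holds for $p=0$.

Fix a residue class, modulo the denominator of $\theta$, that contains infinitely many powers of two. Let $s'$ be the largest integer below $s\alpha/b$ such that $\theta(L+s+s')$ is an integer for every $L$ in this class. Then
$$s'b<s\alpha,\qquad s'b=s\alpha-O(1).$$
Put $H_0=H_s\oplus H_{s'}$ and $x=(\alpha\mathbf 1_s,\ b\mathbf 1_{s'})$, so that $H_0x=x$.

As $\ell\to\infty$, $\psi_{\theta_\ell}\to\psi_\theta$ uniformly on $[0,1]$. Apply (12) to both blocks and then use (11). Uniformly over $v$ with $\|v\|_0\le ts$, we get
$$\begin{aligned}\kappa(x-v)^*H_0(x-v)-\|x\|_2^2&\ge s\Gamma(\alpha)+s'\Gamma(b)-\kappa\theta ts-o(s)\\&\ge\kappa\theta(K-t)s-o(s).\end{aligned}$$
Fix any $s$ large enough that the right side is positive, and let $k=\lfloor ts\rfloor$. Minimizing the left side over scalar multiples of $v$, we find $\eta>0$ such that
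$$\langle x,v\rangle^2\le\Big(1-\frac1\kappa-\eta\Big)\|x\|_2^2\;v^*H_0v\qquad\text{for all $k$-sparse }v.\tag{13}$$

**Step 3: completion to an equal-norm tight frame.** Put $r=s+s'$. Let $L$ be a large power of two in the chosen residue class. Set $d=L+r$ and $n=\theta d$, so that $r\le n\le L$.

Form $W\in\mathbb R^{n\times L}$ from $n$ distinct rows of an $L\times L$ Hadamard matrix, divided by $\sqrt L$. Then $WW^*=I$.

We can choose the rows so that all off-diagonal entries of $W^*W$ have modulus at most $\sqrt{6\log L/L}$. To see this, choose them uniformly at random. Each such entry is $1/L$ times a sum of $n$ signs drawn without replacement from a balanced population. By Hoeffding's inequality [6], this sum exceeds $\sqrt{6n\log L}$ in modulus with probability at most $2L^{-3}$. A union bound over pairs of columns gives the claim.

Write $H_0=O^*\Lambda O$ with $O$ orthogonal and $\Lambda$ diagonal. Define
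$$U=\begin{pmatrix}\Lambda^{1/2}O\\0\end{pmatrix}\in\mathbb R^{n\times r},\qquad V=\begin{pmatrix}(I-\Lambda)^{1/2}&0\\0&I_{n-r}\end{pmatrix}W,\qquad D=[\,U\ \ V\,].$$
Then $DD^*=I$. Since $U^*U=H_0$, the columns of $U$ have squared norm $\theta$. The columns of $V$ have squared norm $(n-\operatorname{tr}\Lambda)/L=(n-\theta r)/L=\theta$. So $D$ is an equal-norm tight frame.

The entries of $U^*V$ have modulus at most $\sqrt{r/L}$, and those of $V^*V-W^*W$ have modulus at most $r/L$. Thus all entries of $D^*D-(H_0\oplus\theta I)$ tend to zero uniformly as $L\to\infty$. Since $k$ and $H_0\succ0$ are fixed,
$$\|D(v,v')\|_2^2\ge(1-o(1))\,v^*H_0v\tag{14}$$
uniformly over $k$-sparse vectors $(v,v')\in\mathbb R^r\times\mathbb R^L$.

**Step 4: the signals and the matrix.** If $H_0v=v$, then $(I-\Lambda)^{1/2}Ov=0$, and hence $D^*Uv=(v,0)$. Put
$$f=U(\alpha\mathbf 1_s,0),\qquad g=-U(0,b\mathbf 1_{s'}),\qquad h=f-g .$$
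Then $\|D^*f\|_0=s$ and $\|D^*g\|_1=s'b<s\alpha=\|D^*f\|_1$. Also $D^*h=(x,0)$, so $\|h\|_2=\|x\|_2$.

By (13) and (14), for large $L$ every $k$-sparse $\zeta\in\mathbb R^d$ satisfies
$$\langle h,D\zeta\rangle^2\le(1-1/\kappa)\,\|h\|_2^2\,\|D\zeta\|_2^2 .$$
Let $A$ be $\sqrt{1+\delta}$ times a matrix whose rows form an orthonormal basis of $h^\perp$. Then $Af=Ag$, and for all $k$-sparse $\zeta$,
$$(1+\delta)\|D\zeta\|_2^2\ge\|AD\zeta\|_2^2\ge\frac{1+\delta}\kappa\|D\zeta\|_2^2=(1-\delta)\|D\zeta\|_2^2 .$$
So $\delta_k\le\delta$, which proves Theorem 2. ∎

**Optimality of the constant in Theorem 3.** Let $0<c<4(\kappa-\sqrt\kappa)$. By part 3 of Lemma 4, there are a small rational $\theta$ and a number $t$ with $c\theta<t<K(\kappa,\theta)$. In the example of Theorem 2 all weights equal $\sqrt\theta$, and the support of $D^*f$ has weighted size $\theta s$. For large $s$ we have $\lfloor ts\rfloor-1>c\,\theta s$, yet recovery fails. ∎
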